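\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Exact Counting of Symmetry-Breaking States in Symmetric and Asymmetric Double Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the lowest stationary states of the cubic nonlinear Schr\"odinger equation in a one-dimensional double-well trap, with no mode truncation and no restriction on amplitude or well separation. Attractive nonlinearity allows at most two positive states of Morse index one, and repulsive nonlinearity at most three states with one zero. In every symmetric double well, these states break the symmetry exactly once, through a transversal supercritical pitchfork. For a parabolic trap with a displaced barrier, we prove that the state of the shallower well arises in a saddle-node bifurcation, for any displacement that leaves two wells. For small displacements this bifurcation is unique, and its shift from the pitchfork obeys a $2/3$ power law.
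\end{abstract}

\maketitle

{\it Introduction.}
A condensate or an optical beam in a double well can settle mostly in one well when the nonlinearity is strong enough. Theocharis, Kevrekidis, Frantzeskakis and Schmelcher \cite{TKFS} examined this effect in the nonlinear Schr\"odinger (NLS) equation, using a two-mode truncation and numerical continuation. For both signs of the nonlinearity, they found a pitchfork in a symmetric trap and a saddle-node when the barrier is displaced.

Rigorous work has concentrated on symmetric traps. The pitchfork has been established for two delta wells \cite{JW}, for distant wells \cite{KKSW}, and in the semiclassical limit \cite{FS}; Ref.~\cite{CM} is a recent cubic-quintic extension of the two-mode analysis. Dark solitons in weak potentials were treated in \cite{PK}.

The closest nonperturbative result is due to Kirr, Kevrekidis and Pelinovsky \cite{KKP}. For attractive nonlinearity and a bounded even potential with a nondegenerate central maximum, they proved that the even branch bifurcates. To identify a pitchfork they assumed that an eigenvalue crosses zero transversally, and they determined its direction for distant wells. The absence of further bifurcations remained a numerical observation. Kirr and Natarajan \cite{KN} later traced branches back from infinite amplitude, by a method that does not detect closed loops.

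Here we obtain exact counts at every chemical potential, for an arbitrary confining double well and both signs of the nonlinearity. We also prove the transversality, direction and uniqueness of the pitchfork, and the saddle-node scenario of \cite{TKFS}. The main idea is to pass a parabola through three states in a suitable phase plane. The shape of the potential fixes the sign of its curvature, which in turn determines the Morse indices.

We first set up the model and prove two propositions. We then apply them to symmetric and asymmetric traps, and close with the questions left open.

\medskip
{\it Model and Analytical Approach.}
After a rescaling of $x$, the model of \cite{TKFS} reads $iu_t=-u_{xx}+s|u|^2u+(V-\mu)u$, with $s=-1$ for attraction and $s=+1$ for repulsion. Its real decaying stationary states solve
\begin{equation}
u''=(Q+su^2)u,\qquad Q=V-\mu. \label{nls}
\end{equation}
We call $V\in C^1$ a {\it double well} if $V\to\infty$ as $|x|\to\infty$, $V'$ is polynomially bounded, and $V'$ has exactly three zeros $x_-<x_b<x_+$, with signs $(-,+,-,+)$ on the four resulting intervals. Let $\omega_0<\omega_1$ be the lowest eigenvalues of $-\partial_x^2+V$, and put
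\[
L=-\partial_x^2+Q+3su^2,\qquad L_0=-\partial_x^2+Q+su^2 .
\]

For $s=-1$, a {\it basic state} is a positive solution; we set $\omega=\omega_0$ and let $\Lambda$ be the second eigenvalue of $L$. For $s=+1$, a basic state has exactly one zero and is positive to its right; we set $\omega=\omega_1$ and let $-\Lambda$ be the first eigenvalue of $L$. A basic state is {\it pinned} if $\Lambda>0$, {\it marginal} if $\Lambda=0$, and a {\it saddle} if $\Lambda<0$. At a pinned state $L$ is invertible, and at a marginal state $\psi$ denotes its null function.

Saddles are linearly unstable \cite{G}. Indeed, for $s=-1$ the operator $L_0$ is positive on $u^\perp$ while $L$ has a negative direction there, and for $s=+1$ we have $L>0$ while $L_0$ has a negative direction.

We use some standard facts. Decaying solutions decay faster than any exponential. If two Schr\"odinger potentials differ by such a rapidly decaying term, the ratio of their decaying solutions has a finite nonzero limit. A basic state is the first ($s=-1$) or second ($s=+1$) eigenfunction of $L_0$. Hence it stays basic along a branch, requires $s(\mu-\omega)>0$, and can tend to zero only as $\mu\to\omega$.

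For bounded $\mu$, basic states are uniformly bounded, so they decay uniformly and form a precompact set. The bound is $u^2\le\mu-\min V$ for $s=+1$, and is derived below for $s=-1$. Bifurcation from a simple eigenvalue \cite{CR} then gives exactly one basic state for $\mu$ near $\omega$. It is pinned, since $\Lambda\to\omega_1-\omega_0$.

\medskip
{\bf Proposition 1.} {\it Let $V$ be any double well and $s(\mu-\omega)>0$.

(a) There are either one or two basic states that are not saddles.

(b) If there are two, at most one is marginal, and it satisfies $\int u\psi^3dx\ne0$.

(c) For $s=+1$, a saddle exists exactly when there are two pinned states, and it is unique.

(d) For all large $s\mu$ there are two pinned states.}

\medskip
In the proof, three states have distinct values $\sigma_i$ of a coordinate $\sigma$, and $f[1,2]$, $f[1,2,3]$ denote divided differences with respect to $\sigma$. We also allow a {\it confluent} triple, in which $u_1=u_2$ is a marginal state counted twice. Differences between states 1 and 2 are then replaced by the variations $\delta$ induced by $\delta u=\psi$, and interpolation is in the Hermite sense. Our differential identities hold locally for arbitrary solutions of the ODE, so they pass to this limit.

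\medskip
{\it Proof for attractive nonlinearity.}
Put $\rho=u^2$, $\sigma=-u'/u$ and $Y=\sigma^2+\rho/2$. Then
\begin{equation}
\rho'=-2\sigma\rho,\quad \sigma'=\sigma^2+\rho-Q,\quad Y'=2\sigma(Y-Q),\quad [\rho(Y-Q)]'=-V'\rho. \label{flow}
\end{equation}
The function $\rho(Y-Q)$ vanishes at $\pm\infty$, and it rises, falls, rises and falls. So $\{Y\le Q\}$ is empty or an interval inside $(x_-,x_+)$.

This gives the uniform bound. Since $\sigma$ never blows up, its equation bounds $\sigma$, then $\int\rho$, and then $\rho$ on compact sets. For $x>x_+$, every critical point of $u$ is a maximum, and $Y$ decreases while $u$ increases. Hence $\rho\le2Y(x_+)$ there, and similarly on the left.

{\it Step 1: ordering.} We use a convexity argument of the type in \cite{P}. If $u_1\neq u_2$ are non-saddles and $d=u_1-u_2$, the operator $L$ of $u_1$ satisfies $Ld=-d^2(2u_1+u_2)$. Each component of $\{d>0\}$ thus supports a negative direction, so there is at most one. The same holds for $\{d<0\}$.

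The Wronskian of $u_1,u_2$ vanishes at $\pm\infty$ and has derivative $u_1u_2(u_1^2-u_2^2)$. Therefore $d$ changes sign exactly once and the Wronskian has no zero. Thus $\sigma_1\ne\sigma_2$ everywhere, and $\rho[1,2]$ has signs $(+,-)$. The same argument applied to $u$ and $\psi$ covers the confluent case. As $x\to+\infty$, all differences of the $\sigma_i$, and $\delta\sigma$, are comparable to $\rho^{-1}\int_x^\infty\rho^2$, which tends to zero. The left end is analogous.

{\it Step 2: curvature.} Take a triple of non-saddles. Put $\ell=Y[1,2]$, $p=Y[1,2,3]=1+\frac12\rho[1,2,3]$, $\Delta=\prod_{i<j}|\sigma_i-\sigma_j|$ and $n=\rho_3/(u_1u_2)$. Equation (\ref{flow}) gives
\begin{align*}
[\rho_2(\sigma_2-\sigma_1)\ell]'&=2\rho_2(\sigma_2-\sigma_1)(Y_1-Q),\\
[n\Delta p]'&=3n\Delta\,\ell,\\
[n^{-1}\Delta(1-p)]'&=\tfrac32n^{-1}\Delta\,\rho[1,2].
\end{align*}
For the last two lines, differentiate the height of the third point above the chord through the first two, in the $(\sigma,Y)$ and $(\sigma,\rho)$ planes respectively. Then use $(\ln|\sigma_2-\sigma_1|)'=\sigma_1+\sigma_2+\rho[1,2]$.

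All three differentiated quantities vanish at $\pm\infty$. The first line therefore shows that $\ell$ has signs $(+,-)$. The other two then give $0<p<1$ everywhere.

{\it Step 3: Morse indices.} Let $R(\sigma,x)$ be the quadratic in $\sigma$ that interpolates the $\rho_i$. Its residual under (\ref{flow}) is a cubic vanishing at the nodes, so
\begin{equation}
\mathcal R:=R_x+(\sigma^2+R-Q)R_\sigma+2\sigma R=-8p(1-p)\prod_j(\sigma-\sigma_j). \label{res}
\end{equation}
At a simple node $\sigma_i$, put $k=R_\sigma(\sigma_i)=\rho[i,j]+\rho[i,l]-\rho[j,l]$, where $j,l$ are the other indices. Then $\mathcal R_\sigma(\sigma_i)=k'+k^2+4\sigma_ik+2\rho_i$. The function $b=|(\sigma_i-\sigma_j)(\sigma_i-\sigma_l)/(\sigma_j-\sigma_l)|$ obeys $b'=(2\sigma_i+k)b$.

Let $\phi$ be the second eigenfunction of $L_0\phi=2\vartheta\rho_i\phi$ for the state $u_i$, so that $\vartheta-1$ has the sign of $\Lambda$. Put $S=-(\phi/u_i)'$ and $T=2u_i\phi$. By the Wronskian argument, $S$ has no zero. From $S'=2\sigma_iS+\vartheta T$ and $T'=-2\sigma_iT-2\rho_iS$ we get
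\[
[b(kS-\vartheta T)]'=bS\,[\mathcal R_\sigma(\sigma_i)+2(\vartheta-1)\rho_i].
\]
The differentiated quantity vanishes at $\pm\infty$, because $kb=O(\rho)$ and $b,S\to0$. Hence $\Lambda$ has the sign of $-\mathcal R_\sigma(\sigma_i)$. By (\ref{res}), the middle one of three distinct states would be a saddle, which is a contradiction. Also by (\ref{res}), the simple node of a confluent triple is pinned.

At the double node, differentiating $\mathcal R$ twice gives
\[
(\delta\sigma^3R_{\sigma\sigma})'+6\,\delta\sigma^2\delta\rho=\delta\sigma^3\mathcal R_{\sigma\sigma}(\sigma_1).
\]
The right side has one sign and $R_{\sigma\sigma}=4(p-1)$ is bounded, so $\int\delta\sigma^2\delta\rho\neq0$. Integration by parts, using $(u\psi'-u'\psi)'=-2u^3\psi$, shows that this integral equals $2\int u\psi^3$. This proves (b) and the upper bound in (a).

{\it Step 4: existence.} Consider the quotient $\int(u'^2+Qu^2)/\|u\|_4^2$. A positive local minimizer is, up to a factor, a non-saddle. If it is marginal, its third variation gives $\int u\psi^3=0$. The global minimizer completes (a).

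For (d), minimize under the constraint that at least half of $\int u^4$ lies in $x>x_b$. With $u(x)=U(|\mu|^{1/2}(x-x_b))$, the quotient is
\[
|\mu|^{3/4}\int(U'^2+U^2+|\mu|^{-1}VU^2)\big/\|U\|_4^2 .
\]
A sech profile centered at $x_+$ gives $|\mu|^{3/4}[C_0+(C_1V(x_+)+o(1))/|\mu|]$, where $C_0$ is the best Sobolev constant and $C_1>0$.

Suppose the minimizers saturate the constraint along a sequence $\mu\to-\infty$. They form a minimizing sequence for $C_0$, so a subsequence converges to a sech profile up to translations \cite{Lions}. Saturation keeps the translations bounded. Fatou's lemma then bounds the quotient from below by the same expression with $V(x_b)>V(x_+)$, a contradiction.

Each well therefore contains a local minimizer, and both are pinned by (b). \hfill$\Box$

\medskip
{\it Proof for repulsive nonlinearity.}
{\it Step 1: reduction.} Let $\eta$ be the unique positive solution of (\ref{nls}) \cite{BO}. Its operator $L$ is positive, and $L\eta'=-V'\eta$. Multiplying by $\eta'$ and integrating shows that each interval on which $\eta'$ keeps its sign between zeros contains a point where $V'$ has the opposite sign. So $\eta'$ has signs $(+,-,+,-)$ or $(+,-)$.

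Following \cite{LM,So}, write $u=\eta v$. With $d\tau=dx/\eta^2$, $a=\eta^6$, and dots for $\tau$ derivatives,
\[
\ddot v+a(v-v^3)=0,\qquad \dot v(\pm\infty)=0 .
\]
For a basic state, convexity of $v$ on $\{v>1\}$ and its mirror counterpart give $|v|<1$, and then $\dot v>0$.

The function $A=\int_\tau^\infty a$ is integrable at $+\infty$. So the Volterra equation for $v$ has a unique solution for each limit $c=v(+\infty)$, analytic in $c$. In particular $0<c<1$, and in the marginal case $\phi=\psi/\eta>0$ is a multiple of $\partial_cv$.

Now put $q=\dot v/(1-v^2)$, $\sigma=vq$, $X=v^2$ and $Y=q^2$, so that $XY=\sigma^2$. Then
\begin{equation}
\dot\sigma=Y+\sigma^2-aX,\quad \dot Y=2\sigma(2Y-a),\quad \frac{d}{d\tau}[(1-X)^2(2Y-a)]=-\dot a(1-X)^2. \label{flow2}
\end{equation}
As before, $\{2Y\ge a\}$ is empty or a bounded interval.

{\it Step 2: tails and ordering.} The ratio $r=q/v\sim A$ obeys $\dot r=-a+(3X-1)r^2$. Put $B=\int_\tau^\infty A^2=o(A)$. Integrating and using $Y=r\sigma$, we find as $\tau\to+\infty$
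\begin{equation}
\sigma=A(c^2+o(1)),\qquad Y=(A+B)\sigma-3AB(c^4+o(1)). \label{tail}
\end{equation}
These expansions may be differentiated in $c$, by analyticity. The other end follows from $(\tau,v)\to(-\tau,-v)$.

Let $c_1<c_2$. The Wronskian shows that $v_2/v_1\ge c_2/c_1$ wherever $v_1>0$, so the zero of $v_2$ lies to the left of that of $v_1$. The mirror argument gives $v_1<v_2$ everywhere.

Next, $\dot\sigma=\sigma^2(1+1/X)-aX$ is strictly decreasing in $X$. So on $\{v_1>0\}$ the difference $\sigma_2-\sigma_1$ can only cross zero downward, and it is positive at $+\infty$ by (\ref{tail}). The region $\{v_2<0\}$ is analogous, and between the zeros $\sigma_1\le0\le\sigma_2$. Thus $\sigma_1<\sigma_2$ everywhere. The linearized argument gives $\delta\sigma>0$ for a marginal state.

{\it Step 3: curvature.} Take any triple of basic states, with $\ell=Y[1,2]$ and $p=Y[1,2,3]$. Differentiating the interpolation conditions and using (\ref{flow2}) gives
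\[
\dot\ell=2(2Y_1-a)+h_1\ell,\qquad \dot p=(3+aX[1,2,3])\,\ell+h_2p,
\]
with continuous $h_1,h_2$. Since $X=\sigma^2/Y$, we have
\[
X[1,2,3]=\frac{(Y_1-\ell\sigma_1)^2}{Y_1Y_2Y_3}+h_3p
\]
with continuous $h_3$. So $\dot p$ is a positive multiple of $\ell$ plus a multiple of $p$.

By (\ref{tail}), $\ell\sim A$ and $p\sim-3B/A$ at $+\infty$. At $-\infty$ both are negative. With integrating factors, the first equation shows that $\ell$ has signs $(-,+)$, and the second then gives $p<0$ everywhere.

{\it Step 4: Morse indices.} Let $P(\sigma,\tau)$ be the quadratic interpolating the $Y_i$. It is concave and positive at the nodes, so its roots $r_1<r_2$ are real and enclose them. Partial fractions give its residual as
\begin{align*}
\mathcal R&:=P_\tau+(P+\sigma^2-a\sigma^2/P)P_\sigma-2\sigma(2P-a)\\
&=\Big[2p(p-1)+\sum_{m=1}^2\frac{a\,r_m^2}{(\sigma-r_m)\prod_j(\sigma_j-r_m)}\Big]\prod_j(\sigma-\sigma_j).
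\end{align*}
The bracket is positive on $(r_1,r_2)$.

On the curve $Y=P$ we have $v=\sigma/\sqrt P$, and $dv/d\sigma$ has the sign of the affine function $2P-\sigma P_\sigma$. This sign is positive at the middle one of three distinct nodes, because the $v_i$ are ordered. It is also positive at a double node, because $\delta v=\phi>0$.

Near such a node the curve is a graph $\dot v=\Pi(v,\tau)$, and $Y-P$ is a positive multiple of $\dot v-\Pi$. Hence $\Pi_\tau+\Pi\Pi_v+a(v-v^3)$ is a positive multiple of $\mathcal R$. We draw two conclusions.

(i) {\it The middle one of three distinct states is a saddle.} There $\mathcal R_\sigma<0$, so $k=\Pi_v$ satisfies $\dot k+k^2+a(1-3v^2)<0$. Thus $\eta\exp\int k\,d\tau$ is a positive strict supersolution of $L$, and $L>0$.

(ii) {\it A marginal state that coexists with another basic state has $\int u\psi^3dx\neq0$.} At the double node $\Pi_v=\dot\phi/\phi$ and $\mathcal R_{\sigma\sigma}\ne0$, so
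\[
\frac{d}{d\tau}(\phi^3\Pi_{vv})-6av\phi^3
\]
has one strict sign. By (\ref{tail}), $A^{-2}P(A\hat\sigma)\to\hat\sigma$ coefficientwise, so $\Pi_{vv}=O(A)\to0$ at $+\infty$, and similarly at $-\infty$. Integration gives $0\ne\int av\phi^3d\tau=\int u\psi^3dx$.

{\it Step 5: counting.} For $z\in\mathbb R$, let $u_z$ be the positive Dirichlet solution on $x>z$ and the negative one on $x<z$, each replaced by zero if it does not exist. Each half is unique, and exists exactly when $\mu$ exceeds the lowest eigenvalue of its half-line \cite{BO}. For $\mu>\omega_1$ at least one half is nonzero.

Basic states thus correspond to zeros of the continuous function
\[
G(z)=u_z'(z+)-u_z'(z-),
\]
which is positive far to the left and negative far to the right. At a zero,
\[
G'=u'(z)\,(\psi_-'/\psi_--\psi_+'/\psi_+)(z),
\]
where $\psi_\pm$ solve $L\psi_\pm=0$ and decay at $\pm\infty$. By Sturm comparison, $G'$ has the sign of $-\Lambda$.

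If there were four zeros, two interior ones would have $G'>0$ by (i). Between them would lie a zero with $G'\le0$, contradicting (i). So there are at most three.

In case (ii), $G$ cannot change sign at the marginal zero. Indeed, perturb $V$ by $\varepsilon h$, with $h$ compactly supported and $\int hu\psi\neq0$. The Lyapunov--Schmidt equation for the amplitude $\alpha$ of $\psi$ is $3\alpha^2\int u\psi^3+\varepsilon\int hu\psi+\dots=0$. It has no small solution for one sign of $\varepsilon$, whereas a sign change of $G$ would persist.

The possibilities are therefore one non-saddle, one pinned and one marginal state, or a saddle between two pinned states. This proves (a)--(c).

For (d), the energy $e=u'^2-Qu^2-u^4/2$ obeys $e'=-V'u^2$. Applying this to $u_z$ and $\eta$ gives
\begin{equation}
u_z'(z+)^2-u_z'(z-)^2=-\int V'(\eta^2-u_z^2)\,dx. \label{force}
\end{equation}
Fix $z$ and $\delta>0$ with $V'\ne0$ on $[z-\delta,z+\delta]$, and let $\mu\to\infty$. Comparison with constants and cosine arches shows that $\eta\asymp\sqrt\mu$ on compact sets, and that $|u_z|\asymp\sqrt\mu$ on compact sets avoiding $z$. Derivatives are locally $O(\mu)$. So $|x-z|<\delta$ contributes at least a constant times $\sqrt\mu$ in modulus to (\ref{force}).

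On $\delta/2\le|x-z|\le2\delta$, the function $f=1-|v|$ satisfies $\ddot f\ge C\mu^3f$ with $C>0$, over $\tau$ intervals of length $\asymp1/\mu$. Hence $f$ is exponentially small in $\sqrt\mu$ at $|x-z|=\delta$, and by monotonicity beyond. Also $\int|V'|\eta^2=O(\mu^2)$, since it is the total variation of the energy of $\eta$, whose extrema lie at $x_\pm,x_b$.

So $G(z)$ eventually has the sign of $-V'(z)$, and $G$ has three zeros. \hfill$\Box$

\medskip
Now let $V$ be even. We call a basic state {\it symmetric} if it is even ($s=-1$) or odd ($s=+1$). At a symmetric marginal state, $\psi$ has the opposite parity, and we take $u\psi>0$ for $x>0$. Let $\chi$ solve $L\chi=-6su\psi^2$ with the parity of $u$. Lyapunov--Schmidt reduction around this state, at $\mu=\mu_c$, uses $u+\alpha\psi+\frac12\alpha^2\chi+\dots$ and $Lu_\mu=u$. It gives
\begin{equation}
I(\mu-\mu_c)\alpha-sJ\alpha^3+\dots=0,\quad I=-\int_0^\infty(\psi^2+u\chi),\quad J=-\int_0^\infty(\psi^4+3u\psi^2\chi). \label{LS}
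\end{equation}

{\bf Proposition 2.} {\it At every symmetric marginal state of an even double well, $I>0$ and $J>0$.}

\medskip
{\it Proof.} On $x>0$ define
\[
W=2\int_x^\infty u^3\psi,\qquad M=\int_x^\infty u\psi,\qquad y=\frac{\psi^2}{u^2},\qquad \bar y=\frac2W\int_x^\infty u\psi^3,
\]
and scale $\psi$ so that $W(0)=1$. Then $(\psi/u)'=-sW/u^2$.

Since $Lu'=-V'u$, the function $\psi u''-\psi'u'$ has derivative $V'u\psi$. It vanishes at $0$ and at $\infty$, and $V'$ has signs $(-,+)$ on the half-line, so it is negative. Hence $d(u^4)/dW=-2u'/\psi$ increases with $x$. In other words,
\begin{equation}
u^4\ \text{is a strictly concave function of}\ W\in(0,1). \label{conc}
\end{equation}

Differentiation verifies that
\[
\chi=-3\bar yu+6\psi\int_0^x\frac{u^4(\bar y-y)}{W}\,dx' .
\]
Insert this in (\ref{LS}) and integrate by parts. With $\theta=\bar y/y$ and $m=2u^2M/W$,
\begin{equation}
I=\int_0^\infty\psi^2[2-3(1-\theta)(1-m)]\,dx,\qquad J=\int_0^\infty\psi^4[8-9(1-\theta)^2]\,dx. \label{IJ}
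\end{equation}

{\it Attractive case.} Put $h=W/u^2$ and $\kappa=2h^{-3}\int_x^\infty u\psi h^2$. By (\ref{conc}), $\beta=\sqrt W/u^2$ increases with $W$. Therefore
\[
2M=\int_0^W\beta W^{-1/2}dW<2h,\qquad \kappa h^3=\int_0^W\beta^3W^{1/2}dW<\tfrac23h^3 .
\]
So $0<m<2$ and $0<\kappa<2/3$. Integrations by parts give $\psi^2(\theta-1)=\kappa h^2$, $\int\psi^2=\frac12\int mh^2$, and $\int\psi^4=\frac32\int\psi^2h^2=\frac34\int\kappa h^4$. Thus
\[
I=\int_0^\infty h^2\big[m(1-\tfrac32\kappa)+\tfrac32\kappa(2-m)\big]dx>0,\qquad J=3\int_0^\infty\kappa(2-3\kappa)h^4dx>0 .
\]

{\it Repulsive case.} Use $\xi=\sqrt{1-W}$, which increases with $x$. Since $u=0$ at $W=1$, (\ref{conc}) shows that $\beta=\xi/u^2$ increases with $\xi$. With $y_0=(1-\xi)^2/\xi$, we have
\[
u\psi\,dx=\beta\,d\xi,\qquad dy/d\xi=2\beta^3\,dy_0/d\xi .
\]
Integrating the second relation from $\xi$ to $1$ shows that $\gamma=\sqrt{y/y_0}$ also increases with $\xi$.

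Now $M=\int_\xi^1\beta\,d\xi$ and $W\bar y=\int_\xi^12\xi y\,d\xi$. The monotonicity of $\beta$, $\gamma$ and $y$ gives
\[
m>\frac{2\xi}{1+\xi},\qquad \frac{2\xi}{3(1+\xi)}<\theta<1 .
\]
The brackets in (\ref{IJ}) therefore exceed $(3\xi^2+6\xi-1)/(1+\xi)^2$ and $(7\xi^2+10\xi-1)/(1+\xi)^2$, respectively. Since $\psi^2dx=\beta\gamma\sqrt{y_0}\,d\xi$ and $\psi^4dx=\gamma^3y_0^{3/2}\xi\,d\xi$, this means
\[
I>-\int_0^1\beta\gamma\,\Phi_2'\,d\xi,\qquad J>-\int_0^1\gamma^3\,\Phi_4'\,d\xi,\qquad \Phi_j=\frac{2\sqrt\xi\,(1-\xi)^j}{1+\xi}.
\]
Each $-\Phi_j'$ has integral zero and signs $(-,+)$, and it multiplies an increasing function. Both right sides are therefore positive. \hfill$\Box$

For $s=-1$ this proof needs only exponential decay and the sign pattern of $V'$. It thus also verifies, for cubic nonlinearity, the transversality hypothesis of \cite{KKP} in bounded double wells.

\medskip
{\it Results.}
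We begin with symmetric traps. Below, ``beyond'' refers to the direction of increasing $s\mu$.

\medskip
{\bf Theorem 1.} {\it For every even double well and either sign $s$, there is a finite $\mu_c$ beyond $\omega$ with the following properties.

(a) Between $\omega$ and $\mu_c$ there is exactly one non-saddle. It is symmetric and pinned.

(b) At $\mu_c$ it becomes marginal and undergoes a transversal supercritical pitchfork. No other marginal state exists for any $\mu$.

(c) At every $\mu$ beyond $\mu_c$ there are exactly two non-saddles. They are pinned mirror images of each other, and all symmetric basic states are saddles.

In particular, for $s=+1$ there is exactly one state with one zero (up to sign) for $\omega_1<\mu\le\mu_c$, and there are exactly three for $\mu>\mu_c$.}

\medskip
{\it Proof.} A symmetric state has $\sigma=0$ at the origin. By the ordering of the $\sigma_i$, two symmetric non-saddles cannot coexist. An asymmetric non-saddle and its mirror image have the same $\Lambda$. By Proposition 1(a,b), both are then pinned, and there is no other non-saddle.

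Continue the symmetric branch from $\omega$ while it is pinned. By Proposition 1(d), the non-saddles are asymmetric for large $s\mu$. By compactness, the branch therefore reaches a marginal state at a finite $\mu_c$. Up to that point it is the only non-saddle.

By Proposition 2 and (\ref{LS}), two asymmetric pinned states with $\alpha^2\simeq sI(\mu-\mu_c)/J$ emerge beyond $\mu_c$. Their continuation could stop only at a marginal state, which must be symmetric. But Proposition 2 applies to that state too, and shows that no asymmetric branch approaches it from smaller $s\mu$. So the pair continues for all larger $s\mu$ and exhausts the non-saddles. The final claim follows from Proposition 1(c). \hfill$\Box$

\medskip
Next we turn to the asymmetric trap of \cite{TKFS}, a parabola with a barrier centered at $x_0$. Moving the origin to the barrier and absorbing a constant into $\mu$, we obtain
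\begin{equation}
V=V_e+\epsilon x,\qquad V_e=\tfrac12\Omega^2x^2+V_0\,{\rm sech}^2(x/w),\qquad \epsilon=\Omega^2x_0. \label{pot}
\end{equation}
Assume $2V_0>\Omega^2w^2$. Then $V_e''$, a concave quadratic in ${\rm sech}^2(x/w)$, has signs $(+,-,+)$. So $V$ is a double well exactly when $|\epsilon|<\epsilon_*:=\max_{x>0}(-V_e')$. The parameters used in \cite{TKFS} lie in this range.

By reflection we may take $\epsilon>0$, and then $x_-<0<x_b<x_+$. For $s=-1$, call a basic state {\it deep} if $u(-x)\ge u(x)$ for all $x>0$. For $s=+1$, call it deep if its zero is negative. Call all other basic states {\it shallow}.

\medskip
{\bf Theorem 2.} {\it Let $V$ be given by (\ref{pot}), with either sign $s$.

(a) For every $0<\epsilon<\epsilon_*$, no branch joins deep and shallow states. A deep non-saddle exists at every $\mu$ beyond $\omega$, and the state emerging from the linear limit is deep. There is a value $\mu_{sn}$ beyond $\omega$ such that exactly one shallow non-saddle exists at $\mu_{sn}$ and at every $\mu$ beyond it. At $\mu_{sn}$ this state merges with a saddle, and both disappear.

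(b) For small $\epsilon>0$, the state at $\mu_{sn}$ is the only marginal state for any $\mu$, and the saddle-node is nondegenerate. There is one non-saddle before $\mu_{sn}$ and there are two beyond it. The deep one forms a single branch with no bifurcation. Moreover,
\begin{equation}
\mu_{sn}=\mu_c+\frac{3s}{I}\Big(\frac{JK^2}{4}\Big)^{1/3}\epsilon^{2/3}+O(\epsilon^{4/3}),\qquad K=\int_0^\infty xu\psi\,dx>0, \label{law}
\end{equation}
where $\mu_c,I,J,K$ refer to the pitchfork of $V_e$.}

\medskip
{\it Proof.} (a) Let $s=-1$, $\tilde u(x)=u(-x)$ and $d=\tilde u-u$. On $x>0$,
\[
(-\partial_x^2+V_e-\mu-u^2-u\tilde u-\tilde u^2)\,d=\epsilon x(u+\tilde u)>0 .
\]
Testing against the Dirichlet ground state of this operator shows that its lowest eigenvalue never vanishes. By the same test and the maximum principle, that eigenvalue is positive exactly when $u$ is deep. So the two classes are separated.

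The global minimizer of Step 4 is deep. Otherwise, exchanging $u(x)$ and $u(-x)$ where $d<0$ would lower the quotient. For large $-\mu$, the minimizer with most of $\int u^4$ in $x>x_b$ is shallow.

Let $s=+1$. If the right half of $u_z$ at $z=0$ is nonzero, its reflection is a strict subsolution for the modulus of the left half. If it is zero, the left half is nonzero. In both cases $G(0)<0$, so no zero can cross the origin, and a non-saddle with $z<0$ always exists. For large $\mu$, $G$ is positive at a point of $(x_b,x_+)$, which gives a shallow non-saddle.

For either sign, Proposition 1(a) now allows at most one shallow non-saddle at each $\mu$. The set of $\mu$ for which it exists is closed, contains a half-line, and avoids a neighborhood of $\omega$. Let $\mu_{sn}$ be the endpoint of its unbounded component. The state there is marginal, by the implicit function theorem.

At any shallow marginal state, $\int u\psi^3\ne0$ by Proposition 1(b). The reduced equation is analytic, so the Weierstrass preparation theorem puts it in the form
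\[
(\alpha-\alpha_0(\mu))^2=D(\mu).
\]
If $D$ vanished identically at $\mu_{sn}$, analytic continuation would make the shallow state marginal on the whole half-line, contrary to Proposition 1(d). So, by the definition of $\mu_{sn}$, $D$ is negative just before it and positive just beyond it. The two roots have opposite signs of $\Lambda$.

(b) The estimates proving Proposition 1(d) are uniform for small $\epsilon$, so there are no marginal states at large $s\mu$. For bounded $\mu$, compactness and Theorem 1 force all marginal states to approach the pitchfork of $V_e$ as $\epsilon\to0$. There the reduced equation is
\[
g=K\epsilon+I(\mu-\mu_c)\alpha-sJ\alpha^3+\dots=0,
\]
and $g$ is odd in $(\alpha,\epsilon)$. Since $I,J,K\neq0$, this is the standard imperfect pitchfork \cite{GS}. The equations $g=g_\alpha=0$ have the unique local solution
\[
\mu-\mu_c=3sJ\alpha^2/I+O(\alpha^4),\qquad \epsilon=-2sJ\alpha^3/K+O(\alpha^5).
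\]
Each small $\epsilon>0$ thus gives exactly one marginal state, with $g_\mu\ne0$ and $g_{\alpha\alpha}\neq0$. Eliminating $\alpha$ gives (\ref{law}). The number of non-saddles is constant on each side of $\mu_{sn}$. It is one near $\omega$ and two for large $s\mu$. \hfill$\Box$

\medskip
{\it Conclusions.}
The number of lowest states suggested by the two-mode model holds for the full NLS equation at all amplitudes, provided only that the trap has two minima and one maximum. For attraction the count concerns positive states of Morse index one, and for repulsion it concerns all states with one zero. In symmetric traps it determines the whole diagram of these states, with a single supercritical pitchfork. For a displaced barrier it proves the saddle-node scenario of \cite{TKFS}, and for small displacements it gives the whole diagram.

Three questions are not settled here. When $\epsilon$ is not small, we have not excluded additional folds. We have not counted the attractive saddles, which are all unstable and include multi-hump states \cite{KN}. Finally, we do not claim that every pinned state is dynamically stable. That requires more information, such as the slope of the norm along the branch, and a fold in $\mu$ need not change stability \cite{Y}.

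\end{document}
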